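\documentclass[10pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\G{{\bf G}}\def\B{{\bf B}}\def\T{{\bf T}}\def\U{{\bf U}}
\def\bP{{\bf P}}\def\bQ{{\bf Q}}\def\bH{{\bf H}}\def\bL{{\bf L}}\def\V{{\bf V}}
\def\M{\mathbb{M}}\def\F{\mathbb{F}}\def\Z{\mathbb{Z}}\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}\def\C{\mathbb{C}}\def\cO{\mathcal{O}}\def\fo{\mathfrak{o}}
\def\m{\mathfrak{m}}\def\one{{\bf 1}_\theta}\def\FP{\mathrm{FP}_\infty}
\def\pr{\operatorname{pr}}\def\Res{\operatorname{Res}}
\def\SL{\mathrm{SL}}\def\St{\mathrm{St}}

\begin{document}

\title[Permutation modules for arithmetic groups]{The permutation modules on flag varieties for arithmetic Chevalley groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

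\begin{abstract}
Let $\G$ be a split reductive group over a number field, $\bP$ a parabolic subgroup and $\Gamma$ an $S$-arithmetic subgroup. For any commutative Noetherian ring $R$, we determine exactly when $R[\G/\bP]$ is a Noetherian $R\Gamma$-module. In that case every submodule is of type $\FP$ and is determined, up to a finitely generated $R$-module, by its projections to proper Levi subgroups. In particular the Steinberg module is Noetherian over $\Gamma$ if and only if there are infinitely many $S$-units, and for $n\geq3$ every nonzero $\SL_n(\Z)$-submodule of the permutation module of a rational Grassmannian over a field has finite codimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $\G$ be a connected split reductive group over a field $K$, with Borel subgroup $\B$, and let $I$ be the set of vertices of its Dynkin diagram. For $J\subset I$ let $\bP_J$ be the standard parabolic subgroup, so that $\bP_\emptyset=\B$. Algebraic groups and their groups of $K$-points will be denoted by the same letter. Let $\F$ be another field.

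The structure of $\F[\G/\B]$ as a module for the abstract group $\G$ is very rigid. For $K=\bar{\F}_q$, Xi \cite{Xi} and Yang \cite{Yang} proved that its Steinberg submodule $\St$ is irreducible, and Chen and Dong \cite{CD1,CD2} found all its composition factors. Putman and Snowden \cite{PS} proved the irreducibility of $\St$ for every infinite $K$. Building on their work, Dong \cite{D} showed that $\F[\G/\B]$ has length $2^{|I|}$ whenever $K$ is algebraically closed.

In number theory these modules occur through their restrictions to arithmetic groups. For example, $\St$ is the dualizing module of Borel and Serre \cite{BS1} and the module of modular symbols \cite{AR}. From now on $K$ is a number field, $S$ is a finite set of places containing the archimedean ones, $\cO$ is the ring of $S$-integers, and $\Gamma\subset\G$ is a subgroup commensurable with $\G(\cO)$. Reduction modulo ideals shows that $\F[\G/\B]$ has infinite length over $\Gamma$, so the finiteness property to ask for is the ascending chain condition. Since $\Gamma$ contains free subgroups, its group ring is not Noetherian. Generators and relations for $\St$ have been studied extensively, but we know of no earlier finiteness theorem for its arbitrary $\Gamma$-submodules, even when $\Gamma=\SL_2(\Z[1/p])$. Our first theorem settles the question for all flag varieties.

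\begin{theorem}\label{main1}
Let $R\neq0$ be a commutative Noetherian ring and $J\subset I$. The $R\Gamma$-module $R[\G/\bP_J]$ is Noetherian if and only if
\begin{equation}\tag{$*$}
\cO^\times\text{ is infinite, or every vertex of }I\setminus J\text{ has a neighbour in }J.
\end{equation}
If $(*)$ fails, this module contains an infinite direct sum of nonzero submodules.
\end{theorem}

The positive half comes from a description of all submodules, which we prove for any inducing character. Put $\bP=\bP_J$, let $\theta:\bP\to R^\times$ be a homomorphism, and set
$$\M=R\G\otimes_{R\bP}\theta=\bigoplus_{x\in X}\M_x,\qquad X=\G/\bP .$$
We view the points of $X$ as conjugates of $\bP$. For a parabolic subgroup $\bQ$, let $\pr_\bQ$ be the projection of $\M$ onto $\M_\bQ=\bigoplus_{x\subset\bQ}\M_x$. When nonzero, $\M_\bQ$ is a module of the same kind for the Levi quotient of $\bQ$. Let $Y_i$ be the set of conjugates of the maximal parabolic subgroup $\bQ_i=\bP_{I\setminus\{i\}}$. For an $R\Gamma$-submodule $N\subset\M$, define
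$$N_{(i)}=\bigoplus_{y\in Y_i}\pr_yN\quad(i\notin J),\qquad \widehat N=\bigcap_{i\notin J}N_{(i)},$$
with $\widehat N=\M$ if $J=I$. Then $\widehat N$ contains $N$, and it is defined entirely by data of smaller rank. Recall that a module is of type $\FP$ if it has a resolution by finitely generated free modules.

\begin{theorem}\label{main2}
Assume $(*)$, and let $N$ be any $R\Gamma$-submodule of $\M$. Then $\widehat N/N$ is a finitely generated $R$-module. Moreover $N$ and $\M/N$ are of type $\FP$ over $R\Gamma$.
\end{theorem}

Let $\St_R$ be the kernel of $R[\G/\B]\to\bigoplus_{i\in I}R[\G/\bP_{\{i\}}]$. The two extreme cases of the theorems read as follows.

\begin{Cor}\label{corSt}
Let $I\neq\emptyset$ and let $R$ be a Noetherian domain, for instance $\Z$ or a field. Then $\St_R$ is a Noetherian $R\Gamma$-module if and only if $\cO^\times$ is infinite.
\end{Cor}

\begin{Cor}\label{corJI}
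Let $\G$ be almost simple and $\bP$ maximal. Suppose that $|I|\geq2$ or that $\cO^\times$ is infinite. Then every nonzero submodule of $\F[\Gamma/\Gamma\cap\bP]$ has finite codimension.
\end{Cor}

Corollary \ref{corJI} resembles the normal subgroup theorem of Margulis. It applies to $\SL_n(\Z)$ for $n\geq3$ and to Hilbert modular groups, and by Theorem \ref{main1} it fails for $\SL_2(\Z)$ and for Bianchi groups. We also obtain a filtration of every subquotient of $\M$, an irreducibility criterion for the principal series of $\Gamma$, and the fact that functions on $\mathbb{P}^{n-1}(\Q)$ satisfying one $\SL_n(\Z)$-invariant linear recurrence are quasi-polynomials when $n\ge3$.

In characteristic zero the arguments of \cite{PS,D} use torus elements which scale root subgroups by arbitrary integers. These do not lie in $\Gamma$, so we argue with leading terms instead. The model for this is Bergman's theorem \cite{Be} that nonzero ideals of $\F[\Z^n]$ invariant under a large group of automorphisms have finite codimension. We also use the compactness argument of Bieri, Neumann and Strebel \cite{BiS,BNS}; related invariants for nilpotent groups were studied by Brookes and Groves \cite{BG}. The passage from unipotent subgroups to $\Gamma$ relies on the bounded generation theorems of \cite{Ta,MRS}.

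Section 2 collects the facts about arithmetic groups that we need. Section 3 gives criteria for a module over a nilpotent group to be finitely generated over $R$. In Section 4 we apply them to show that $\Gamma$ acts locally finitely on $\widehat N/N$. The theorems and their consequences are proved in Section 5.

\section{Preliminaries}

Fix a split maximal torus $\T\subset\B$ and a split model of $\G$ over $\Z$. Write $\alpha_i$ $(i\in I)$ for the simple roots, $\U_\alpha$ for the root subgroups, and $\B^-=\T\U^-$ for the opposite Borel subgroup. Let $\fo$ be the ring of integers of $K$, and choose $\varpi\in\fo$ with $\cO=\fo[1/\varpi]$. The word \emph{arithmetic} always means $S$-arithmetic, $\Res$ denotes restriction of scalars from $K$ to $\Q$, and $\Gamma_\bQ=\Gamma\cap\bQ$. We use the following known results.

\smallskip
\noindent(a) Conjugates of arithmetic groups by $K$-points, their intersections with $K$-subgroups, and their images under surjective $K$-morphisms are arithmetic. For a parabolic subgroup $\bQ$, the set $\Gamma\backslash\G/\bQ$ is finite. See \cite{Bo} and \cite[Chapters 4, 5]{PR}.

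\noindent(b) An arithmetic subgroup of a unipotent group $\bH$ is Zariski dense in $\Res\bH$. The same is therefore true when $\bH$ is split semisimple.

\noindent(c) Arithmetic subgroups of reductive groups are of type $\FP$ \cite{BS2}.

\noindent(d) Let $\bH$ be split, simply connected and almost simple. If its rank is at least two \cite{Ta}, or if $\bH=\SL_2$ and $\cO^\times$ is infinite \cite{MRS}, then $\bH(\cO)$ is a product of finitely many of its subgroups $\U_\alpha(\cO)$, with repetitions allowed. See also \cite[Theorems A and B]{KPV}.

\noindent(e) If $A$ is a finitely generated nilpotent group, then $RA$ is Noetherian \cite{Ha}.

\noindent(f) If two terms of a short exact sequence of modules are of type $\FP$, so is the third. A module with a resolution by modules of type $\FP$ is of type $\FP$. For group rings, the property is preserved by induction and can be tested on a subgroup of finite index. See \cite{Bi,Br}.
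\smallskip

Let $\one$ be the canonical generator of $\M$. The root subgroups in $\bP$ consist of commutators, so $\theta$ is trivial on them. Hence, for $\bQ\supset\bP$, the unipotent radical of $\bQ$ acts trivially on $\M_\bQ=R\bQ\one$, and the centre of the standard Levi subgroup acts by $\theta$. By \emph{conjugating by} $g\in\G$ we mean replacing $\Gamma$, $N$ and a vector $\eta$ by $g\Gamma g^{-1}$, $gN$ and $g\eta$. This replaces $\widehat N$ by $g\widehat N$.

We call a module \emph{$R$-finite} if it is finitely generated over $R$. A vector $v$ is \emph{finite under} a group $A$ if $RAv$ is $R$-finite, and $A$ acts \emph{locally finitely} if this holds for all vectors. Local finiteness passes from a subgroup of finite index to the whole group. It also holds for any group contained in a finite product of subgroups which act locally finitely.

\begin{lemma}\label{bg}
Assume $(*)$, and let $M$ be a subquotient of the $R\Gamma$-module $\M$. If $\Gamma\cap g\U^-g^{-1}$ acts locally finitely on $M$ for every $g\in\G$, then so does $\Gamma$.
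\end{lemma}

\begin{proof}
Let $\bH$ be a simple factor of the simply connected cover of the derived group of $\G$, and let $\Delta$ be the preimage of $\Gamma$ in $\bH(\cO)$. The centre of $\G$ acts on $\M$ by scalars, so by (a) it suffices to treat each $\Delta$. If all vertices of $\bH$ lie in $J$, then $\bH$ acts trivially on $\M$. Otherwise $(*)$ shows that (d) applies to $\bH$. As $\Delta$ has finite index in $\bH(\cO)$, the hypothesis implies that each $\U_\alpha(\cO)$ acts locally finitely on $R\bH(\cO)\otimes_{R\Delta}M$. By (d) so does $\bH(\cO)$, and hence $\Delta$ acts locally finitely on $M$.
\end{proof}

\begin{lemma}\label{fp}
{\rm(1)} Every $R$-finite $R\Gamma$-module is of type $\FP$.

{\rm(2)} Let $i\notin J$, let $\bQ=\bQ_i$, and let $\G_1$ be the derived group of its standard Levi subgroup. If a $\Gamma_\bQ$-submodule $M$ of $\M_\bQ$ is of type $\FP$ over $R[\Gamma\cap\G_1]$, then it is of type $\FP$ over $R\Gamma_\bQ$.
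\end{lemma}

\begin{proof}
(1) Let $M$ be $R$-finite. Tensoring $M$ with a resolution of $\Z$ given by (c), we get a resolution of $M$ by finite sums of copies of $R\Gamma\otimes_RM$. This module is of type $\FP$ because $R$ is Noetherian.

(2) Let $\bH\rtimes{\bf Z}$ be the radical of $\bQ$, with $\bH$ unipotent and ${\bf Z}\subset\T$, and let $\Gamma_1$ be its intersection with $\Gamma$. We first check that $\Gamma_1$ is of type $\FP$. If $\cO=\fo$, it is polycyclic. Otherwise choose $t\in{\bf Z}(\cO)$ such that $\alpha_i(t)$ is a positive power of $\varpi$. Then $\bH(\cO)\rtimes\langle t\rangle$ is an ascending HNN extension of the finitely generated nilpotent group $\bH(\fo)$. It is normal in $\bH(\cO)\rtimes{\bf Z}(\cO)$, with finitely generated abelian quotient. So the latter group is of type $\FP$, and it is commensurable with $\Gamma_1$.

Choose $\Gamma_2$ of finite index in $\Gamma\cap\G_1$ meeting the finite group $\Gamma_1\cap\G_1$ trivially. Then $\Gamma_1\rtimes\Gamma_2$ has finite index in $\Gamma_\bQ$. The group $\Gamma_1$ acts on $M$ by a character invariant under $\Gamma_2$. After twisting by a character of $\Gamma_1\rtimes\Gamma_2$, we may assume that it acts trivially. Now $M$ has a resolution by finite sums of copies of $R\Gamma_2$, and $R\Gamma_2$ is induced from the trivial module of $\Gamma_1$. The assertion follows from (f).
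\end{proof}

\section{Negligible modules for nilpotent groups}

Let $A$ be a group and $\phi:A\to\R$ a nonzero homomorphism. Let $\m_\phi\subset RA$ be the $R$-span of the elements $a\in A$ with $\phi(a)>0$. We say that a finitely generated $RA$-module $M$ is \emph{$\phi$-negligible} if it is generated by an $R$-finite $R$-submodule $M_0$ such that
\begin{equation}\label{neg}
M_0\subset\m_\phi M_0 .
\end{equation}
Only finitely many elements of $A$ are needed in \eqref{neg}, so the same inclusion holds for all $\phi'$ near $\phi$. Iterating it gives $M_0\subset\sum_{\phi(a)\geq r}aM_0$ for every $r$. It follows that the condition does not depend on the choice of $M_0$.

\begin{lemma}\label{sub}
Let $A$ be finitely generated and nilpotent. Finite direct sums, quotients and submodules of $\phi$-negligible modules are $\phi$-negligible.
\end{lemma}

\begin{proof}
Only the case of a submodule $M'\subset M$ needs proof. Let $\pi:A\to\Z^d$ be the largest torsion-free abelian quotient, and write $M_0\subset\sum_{e\in E}eM_0$ with $E$ finite and $\phi>0$ on $E$. Choose $a_1,\dots,a_d\in A$ with $\phi(a_k)>0$ such that the $\pi(a_k)$ span a simplicial cone $C\subset\R^d$ containing $\pi(E)$ in its interior. For any $a\in A$ we have $\pi(ae_1\cdots e_n)\in C$ for all $e_1,\dots,e_n\in E$, once $n$ is large. Hence $M=\sum_{\pi(a)\in C}aM_0$.

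Let $\mathcal A$ be the subring generated by $R[\ker\pi]$ and $a_1,\dots,a_d$. It is an iterated skew polynomial ring over $R[\ker\pi]$, so it is Noetherian. The set $C\cap\Z^d$ is a finite union of translates of $\sum_k\mathbb{N}\pi(a_k)$, so $M$ is finitely generated over $\mathcal A$. Thus $M'=\mathcal AM_0'$ with $M_0'$ $R$-finite, and
$M_0'\subset a_1M'=a_1\mathcal AM_0'\subset\m_\phi M_0'$.
\end{proof}

\begin{Prop}\label{finite}
Let $A$ be finitely generated and nilpotent. A finitely generated $RA$-module $M$ which is $\phi$-negligible for every $\phi\neq0$ is $R$-finite.
\end{Prop}

\begin{proof}
We begin with the argument of \cite{BiS,BNS}. Let $\pi:C\to\Z^d$ be a surjection of groups, and let $M=RC\,M_0$ be negligible for all nonzero homomorphisms factoring through $\pi$. We claim that $M$ is finitely generated over $R[\ker\pi]$. By compactness of the unit sphere there are $\delta,\kappa>0$ such that, for each unit vector $n\in\R^d$, we have $M_0\subset\sum eM_0$, where $e$ ranges over elements with $\langle n,\pi(e)\rangle\geq\delta$ and $|\pi(e)|\leq\kappa$. Given $g\in C$ with $\pi(g)\ne0$, take $n=-\pi(g)/|\pi(g)|$. Then $gM_0\subset\sum geM_0$ and
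$$|\pi(ge)|^2\leq|\pi(g)|^2-2\delta|\pi(g)|+\kappa^2 .$$
By descent on the integer $|\pi(g)|^2$, the module $M$ is the sum of the $gM_0$ with $|\pi(g)|\leq\kappa^2/2\delta$. This proves the claim.

Let $A=A_1\supset A_2\supset\cdots$ be the lower central series. By the claim, $M$ is finitely generated over $RA_2$. Suppose that $M=RA_c\,M_0$, where $c\geq2$ and $M_0$ is $R$-finite. Let $\psi:A_c\to\R$ be a nonzero homomorphism trivial on $A_{c+1}$, and put $M_r=\sum_{\psi(z)\geq r}zM_0$ for $r\neq 0$. Choose $a\in A$ and $b\in A_{c-1}$ with $\psi([a,b])=-\delta<0$, and choose $\kappa>0$ such that $a^{\pm1}M_0$ and $b^{\pm1}M_0$ lie in $M_{-\kappa}$. Since $\psi$ is invariant under conjugation by $A$, each of $a^{\pm1},b^{\pm1}$ maps $M_r$ into $M_{r-\kappa}$ for $r<0$. Hence $z=[a^n,b^n]$ satisfies $zM_0\subset M_{-4n\kappa}$. But $\psi(z)=-n^2\delta$, so for large $n$
$$M_0\subset M_{n^2\delta-4n\kappa}\subset\m_\psi M_0 .$$
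The claim now shows that $M$ is finitely generated over $RA_{c+1}$. As $A_c$ is trivial for large $c$, the proof is complete.
\end{proof}

Next we give two ways of producing negligible modules. The hypothesis of the first is tropical nonsingularity in the sense of \cite{DSS}.

\begin{lemma}\label{trop}
Let $A$ be any group, and let $v_1,\dots,v_n$ be vectors in an $RA$-module. Suppose that $\sum_ja_{kj}v_j=0$ for $k=1,\dots,n$, where $a_{kj}\in A$, and that the $n!$ numbers $\sum_k\phi(a_{k,\sigma(k)})$, $\sigma\in\mathfrak S_n$, are distinct. Then $M_0=\sum_jRv_j$ satisfies \eqref{neg}.
\end{lemma}

\begin{proof}
Reorder the equations so that the smallest sum is attained at $\sigma=1$. With $b_{kj}=a_{kk}^{-1}a_{kj}$ we have $v_k=-\sum_{j\neq k}b_{kj}v_j$. Give the arrow $k\to j$ the weight $\phi(b_{kj})$. By minimality every simple cycle has positive weight. After $r$ substitutions, $v_k$ is a sum of terms $\pm b_{kj_1}b_{j_1j_2}\cdots b_{j_{r-1}j_r}v_{j_r}$. A walk decomposes into simple cycles and a path of length less than $n$, so all walks of length $r$ have positive weight when $r$ is large.
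\end{proof}

\begin{lemma}\label{eigen}
Let $A$ be finitely generated and nilpotent. Let $E=\bigoplus_{d\in\R}E_d$ be a finitely generated $RA$-module, graded so that $aE_d=E_{d+\phi(a)}$, and let $N\subset E$ be a submodule. Suppose that there are an $R$-linear automorphism $\lambda$ of $E$ and a number $\mu>1$ with $\lambda N=N$ and $\lambda E_d=E_{\mu d}$ for all $d$. Then the homogeneous components of the elements of $N$ generate a $\phi$-negligible submodule of $E/N$.
\end{lemma}

\begin{proof}
Put $N^*_d=E_d\cap(N+E_{>d})$. Then $N^*=\bigoplus_dN^*_d$ is a submodule with $\lambda N^*=N^*$. It has finitely many homogeneous generators $\zeta_k$, of degrees $d_k$. Choose $\delta>0$ with $\zeta_k\in N+E_{\geq d_k+\delta}$ for all $k$. Then $N^*_d\subset N+E_{\geq d+\delta}$ for all $d$. Applying $\lambda^n$, we may replace $\delta$ by $\mu^n\delta$. Therefore
\begin{equation}\label{high}
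N^*\subset N+E_{\geq r}\quad\text{for every }r.
\end{equation}
Let $\xi=\xi_1+\dots+\xi_s\in N$, with homogeneous components in order of increasing degree. If $\xi_1,\dots,\xi_{j-1}\in N^*$, then $\xi_j+\dots+\xi_s\in N+E_{\geq r}$ for every $r$ by \eqref{high}, and so $\xi_j\in N^*$. Thus $N^*$ is the module generated by the components of elements of $N$, and it contains $N$. Now \eqref{high} gives $N^*=N+N^*_{\geq r}$. For $r>\max d_k$ we have $N^*_{\geq r}\subset\sum_k\m_\phi\zeta_k$. Hence $N^*/N$ is $\phi$-negligible.
\end{proof}

\section{Local finiteness of $\widehat N/N$}

In this section we assume $(*)$ and $J\neq I$. We fix an $R\Gamma$-submodule $N\subset\M$ and write $[\eta]$ for the class of $\eta$ in $\M/N$.

For $k\in I$ let $c_k:\U^-\to K$ be the homomorphism giving the coordinate of the root $-\alpha_k$. Together the $c_k$ identify the abelianization of $\U^-$ with $K^I$. Since $c_k$ vanishes on $\U^-\cap\bQ_k$, the formula $c(u\bQ_k)=c_k(u)$ defines a regular function $c$ on the open $\U^-$-orbit of each $Y_k=\G/\bQ_k$.

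Let $\V$ be the unipotent radical of the parabolic subgroup opposite to $\bP$. We identify $\V$ with the open cell $X^\circ=\V\bP/\bP$. For $k\notin J$ let $p_k:X\to Y_k$ be the projection, so that $c_k(x)=c(p_k(x))$ on $X^\circ$. For $y\in Y_k$ let $\bH_y$ be the unipotent radical of $y$. It acts trivially on $\M_y$.

\begin{lemma}\label{generic}
Let $Z$ be a finite subset of $\coprod_kY_k$. Let $y\in Y_i$ and $z\in Z\cap Y_i$ with $z\neq y$. For all $g$ in a dense open subset of $\G$, the points of $gZ$ lie in the open orbits, and the rational function $h\mapsto c(ghz)$ on $\bH_y$ is not a linear combination of $1$ and the functions $h\mapsto c(ghz')$, $z'\in Z\setminus\{z\}$.
\end{lemma}

\begin{proof}
We work over $\bar K$. The complement of the open orbit in $Y_k$ is an irreducible divisor. The function $c$ has a pole along it, because $c$ is not constant and $Y_k$ is smooth and projective. Hence $f_{z'}(g)=c(gz')$ is regular outside an irreducible divisor $D_{z'}\subset\G$ and has a pole along $D_{z'}$. The stabilizer of $D_{z'}$ under right translation is a proper subgroup containing the maximal parabolic subgroup $z'$, so it equals $z'$. In particular the divisors $D_{z'}$ are distinct.

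The only fixed point of $\bH_y$ in $Y_i$ is $y$. Indeed, $Y_i$ is the orbit of the highest weight line in an irreducible representation, and the vectors fixed by $\bH_y$ form the line corresponding to $y$. So $\bH_y$ does not stabilize $D_z$, and $D_z\bH_y$ is dense in $\G$.

Let $D'\subset D_z$ be the dense open set on which $1/f_z$ and all the other $f_{z'}$ are regular. Then $D'\bH_y$ contains a dense open subset of $\G$. Take $g$ in this subset and outside all the divisors. The coset $g\bH_y$ meets $D'$. At a point of the intersection, the restriction of $f_z$ to the coset is not regular, while the restrictions of the other $f_{z'}$ are regular.
\end{proof}

Let $\eta\in\widehat N$, and let $Y(\eta)$ be the finite set of $y\in\coprod_{i\notin J}Y_i$ with $\pr_y\eta\neq0$. By the definition of $\widehat N$ we can choose
$$\xi^y\in N\quad\text{with}\quad\pr_y\xi^y=\pr_y\eta\qquad(y\in Y(\eta)).$$
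Let $Z$ consist of the points $p_k(x)$, where $k\notin J$ and $x$ is in the support of some $\xi^y$. We say that $\eta$ is in \emph{general position} if, for some such choice, all the $\xi^y$ are supported in $X^\circ$ and the conclusion of Lemma \ref{generic} holds with $g=1$ for all $y\in Y(\eta)$ and all admissible $z$. Then $\eta$ is also supported in $X^\circ$. Conjugating by any $g$ in a suitable dense open subset of $\G$ puts $\eta$ in general position.

Suppose $\eta$ is in general position and $y\in Y(\eta)\cap Y_i$. Let $\psi_z:K\to\R$ $(z\in Z)$ be $\Q$-linear maps, with $\psi_z\neq0$ for some $z\in Y_i\setminus\{y\}$. Then
\begin{equation}\label{nonconst}
h\longmapsto\sum_{z\in Z}\psi_z(c(hz))\quad\text{is a nonconstant rational function on }\Res\bH_y .
\end{equation}
To see this, write each $\psi_z$ as a complex linear combination of the embeddings $K\to\C$. Over $\C$ the group $\Res\bH_y$ is a product indexed by these embeddings, and our function is a sum of functions on the separate factors. At least one summand is nonconstant. By (b), finitely many nonzero rational functions on $\Res\bH_y$ are simultaneously defined and nonzero at some $h\in\Gamma\cap\bH_y$, and we can require in addition that $h\xi^y$ be supported in $X^\circ$. Note that $h\xi^y\in N$ and $\pr_y(h\xi^y)=\pr_y\eta$.

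\begin{Prop}\label{key}
If $\eta\in\widehat N$ is in general position, then $[\eta]$ is finite under every finitely generated subgroup of $\Gamma\cap\U^-$.
\end{Prop}

\begin{proof}[Proof when $\cO^\times$ is infinite]
Let $\phi=\sum_{k\in I}\phi_k\circ c_k$ be a nonzero homomorphism $\U^-\to\R$, where the $\phi_k:K\to\R$ are $\Q$-linear. We claim that there is an $R$-finite $R$-submodule $M_\phi\subset\M/N$ such that
\begin{equation}\label{claim}
[\eta]\in M_\phi\subset\m_\phi M_\phi ,
\end{equation}
where $\m_\phi$ is formed in the group ring of $\Gamma\cap\U^-$.

Suppose first that $\phi_j\neq0$ for some $j\in J$. For $u\in\V$, the vector $u\one$ is fixed by $\Gamma\cap u\U_{-\alpha_j}u^{-1}$, and $\phi$ takes a positive value on this group. So we may take for $M_\phi$ the span of the $[u\one]$ with $u$ in the support of $\eta$.

Otherwise $\phi_i\neq0$ for some $i\notin J$. As $\eta=\sum_{y\in Y_i}\pr_y\eta$, it suffices to prove \eqref{claim} with $\pr_y\eta$ in place of $\eta$, for $y\in Y(\eta)\cap Y_i$. Let $z_1=y,z_2,\dots,z_n$ be the points of $Y_i$ with $\pr_{z_j}\xi^y\neq0$. By \eqref{nonconst} there is $h\in\Gamma\cap\bH_y$ such that $hz_j=u_j\bQ_i$ with $u_j\in\U^-$, and such that the numbers $\phi_i(b_j)$ are distinct, where $b_j=c_i(u_j)$. Write $h\xi^y=\sum_j\zeta_j$ with $\zeta_j\in u_j\M_{\bQ_i}$. Then $\zeta_1=\pr_y\eta$.

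Choose $t\in\T(\cO)$ with $\alpha_k(t)=1$ for $k\neq i$, such that $\epsilon=\alpha_i(t)^{-1}$ has infinite order. Replacing $t$ by a power, we may assume that $t$ lies in $\Gamma$ and in every $u_j^{-1}\Gamma u_j$, and that the conjugates of $\epsilon$ generate a torsion-free subgroup $\mathcal E$ of $\C^\times$. For $m\in\Z$ put
$$a_j(m)=t^mu_jt^{-m}u_j^{-1}\in\Gamma\cap\U^- .$$
Since $t$ acts on $\M_{\bQ_i}$ by the scalar $\theta(t)$, we have $t^m\zeta_j=\theta(t)^ma_j(m)\zeta_j$. As $t^mh\xi^y\in N$, we obtain
$$\sum_ja_j(m)[\zeta_j]=0,\qquad\phi(a_j(m))=\phi_i\big((\epsilon^m-1)b_j\big).$$
To apply Lemma \ref{trop} with $a_{kj}=a_j(m_k)$, we need a point $(m_1,\dots,m_n)\in\Z^n$ at which none of the functions
$$F_{\sigma,\tau}=\sum_k\phi_i\big(\epsilon^{m_k}(b_{\sigma(k)}-b_{\tau(k)})\big),\qquad\sigma\neq\tau\in\mathfrak S_n,$$
vanishes. If $\sigma(k)\neq\tau(k)$, the $k$th summand is nonzero at $m_k=0$ and is a linear combination of nontrivial characters of $\Z$. So it is nonconstant, and $F_{\sigma,\tau}\neq0$. All these functions lie in the span of the characters $\Z^n\to\mathcal E$. This span is the group algebra $\C[\mathcal E^n]$, which is a domain. Hence their product is nonzero at some point, and \eqref{claim} follows.

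Each instance of \eqref{claim} involves finitely many group elements and remains valid near $\phi$. By compactness, finitely many instances serve for all $\phi\neq0$. Let $A$ be any finitely generated subgroup of $\Gamma\cap\U^-$ containing the elements involved and $\Gamma\cap\U^-(\fo)$. Then $\U^-$ is the rational Malcev completion of $A$, so every homomorphism $A\to\R$ extends to $\U^-$. By Lemma \ref{sub}, $RA[\eta]$ is $\phi$-negligible for every $\phi\neq0$. It is $R$-finite by Proposition \ref{finite}.
\end{proof}

\begin{proof}[Proof when $\cO^\times$ is finite]
Here $\cO=\fo$, and $A=\Gamma\cap\V$ is finitely generated with Malcev completion $\V$. Let $\bL$ be the derived group of the standard Levi subgroup of $\bP$. It acts on the finite-dimensional real vector space
$$\mathcal V=\operatorname{Hom}(A,\R)=\operatorname{Hom}(\V,\R)$$
by $\phi^\lambda(u)=\phi(\lambda u\lambda^{-1})$, and this is an algebraic action of $\Res\bL$. From $\U^-=\V\rtimes(\U^-\cap\bL)$ we see that the vectors fixed by $(\U^-\cap\bL)(\Q)$ are those of the form
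\begin{equation}\label{highest}
\psi=\sum_{k\notin J}\psi_k\circ c_k .
\end{equation}
For $j\in J$, the element $\alpha_j^\vee(2)$ multiplies $\psi_k$ by $2^{-\langle\alpha_k,\alpha_j^\vee\rangle}$. So $(*)$ implies that $\bL(\Q)$ fixes no nonzero vector of $\mathcal V$. More precisely, no nonzero vector is fixed by all the groups $\iota_j(\SL_2(\Q))$, $j\in J$, where $\iota_j:\SL_2\to\bL$ is attached to $\alpha_j$.

Let $\Lambda$ be the intersection of $\Gamma\cap\bL$ with the groups $u^{-1}\Gamma u$, for $u$ in the support of $\eta$. It is arithmetic in $\bL$ and preserves $\sum_uRAu\one$. Hence $M=R[A\Lambda][\eta]$ is finitely generated over $RA$, say
$$M=\sum_{s=1}^rRA\lambda_s[\eta],\qquad\lambda_s\in\Lambda .$$
The group $A\Lambda$ contains a subgroup of finite index in $\Gamma\cap\U^-$, so it suffices to show that $M$ is $R$-finite. Let $\Sigma$ be the set of $\phi\neq0$ for which $M$ is not $\phi$-negligible. It is closed in $\mathcal V\setminus\{0\}$ and stable under $\Lambda$ and under positive scalars. In view of Proposition \ref{finite}, we assume that $\Sigma\neq\emptyset$ and derive a contradiction.

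Call $\phi\neq0$ \emph{expanding} if $\phi^\lambda=\mu\phi$ for some $\lambda\in\Lambda$ and $\mu>1$. This property is preserved by $\Lambda$. We first show that $\Sigma$ contains an expanding element. Take $\phi\in\Sigma$. In a subgroup of finite index of $\SL_2(\Z)$, the matrices of trace greater than $2$ are Zariski dense in $\SL_2$. Hence for some $j\in J$, the image $\lambda\in\Lambda$ of such a matrix under $\iota_j$ moves $\phi$. It acts on $\mathcal V$ diagonalizably with positive eigenvalues. After replacing $\lambda$ by $\lambda^{-1}$ if necessary, the largest eigenvalue $\mu$ occurring in $\phi$ exceeds $1$. Then $\lim_n\mu^{-n}\phi^{\lambda^n}$ is expanding and lies in $\Sigma$. From now on $\phi$ denotes this element.

By (b), the span of the $\phi^\lambda$, $\lambda\in\Lambda$, is stable under $\bL$. It therefore contains a nonzero vector $\psi$ of the form \eqref{highest}. Fix $i$ with $\psi_i\neq0$. For each $y\in Y(\eta)\cap Y_i$, use \eqref{nonconst} to choose $h_y\in\Gamma\cap\bH_y$ such that $h_y\xi^y$ is supported in $X^\circ$ and
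$$\psi(h_yx)\neq\psi(x')\quad\text{for all }x,x'\text{ in the support of }\xi^y\text{ with }p_i(x)\neq y=p_i(x').$$
Each of the regular functions $\lambda\mapsto\phi^\lambda(h_yx)-\phi^\lambda(x')$ on $\Res\bL$ is then nonzero. Let $\Pi$ be their product, over all $y,x,x'$.

Suppose $\lambda\in\Lambda$ and $\Pi(\lambda)\neq0$. Let $E=\sum_uRAu\one$, where $u$ runs over the support of $h_y\xi^y$, and grade $E$ by $\deg(u'\one)=\phi^\lambda(u')$. Then $\pr_y\eta$ is a sum of homogeneous components of $h_y\xi^y\in N\cap E$. Since $\phi^\lambda$ is expanding, some element of $\Lambda$ multiplies degrees by a number greater than $1$, and a power of it preserves $E$. By Lemmas \ref{eigen} and \ref{sub}, $RA[\pr_y\eta]$ is $\phi^\lambda$-negligible. Summing over $y$, we find that $RA[\eta]$ is $\phi^\lambda$-negligible.

Finally, by (b) there is $\lambda\in\Lambda$ with $\Pi(\lambda\lambda_s)\neq0$ for all $s$. Then $RA[\eta]$ is $\phi^{\lambda\lambda_s}$-negligible, which means that $RA\lambda_s[\eta]$ is $\phi^\lambda$-negligible. So $M$ is $\phi^\lambda$-negligible, although $\phi^\lambda\in\Sigma$. This is the required contradiction.
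\end{proof}

\begin{Prop}\label{locfin}
The group $\Gamma$ acts locally finitely on $\widehat N/N$.
\end{Prop}

\begin{proof}
Let $v=[\eta]\in\widehat N/N$. We first show that $v$ has a representative supported in $X^\circ$ and is finite under every finitely generated subgroup of $\Gamma\cap\U^-$.

By Proposition \ref{key} there is a dense open set $\Omega\subset\G$ such that, for every $K$-point $g\in\Omega$, the vector $g\eta$ is supported in $X^\circ$ and $v$ is finite under the finitely generated subgroups of $\Gamma\cap g^{-1}\U^-g$. These properties depend only on $\B^-g$, so we may assume that $\B^-\Omega=\Omega$. Choose $g\in\Omega$ such that $g^{-1}\B^-g$ is opposite to $\B^-$. Then $\B^-\cdot g^{-1}\U^-g$ is dense in $\G$, so $\Omega$ meets $g^{-1}\U^-g$. By (b) it contains an element $u\in\Gamma\cap g^{-1}\U^-g$. As $n\mapsto u^n$ is a polynomial map, $u^n\in\Omega$ for all large $n$. For these $n$ the vector $u^nv$ has both of the required properties. Since $g\in\Omega$, the module $R\langle u\rangle v$ is spanned by the $u^nv$ with $n$ in a finite interval. Multiplying by a power of $u$ moves this interval arbitrarily far to the right. Thus $v$ is a linear combination of vectors $u^nv$ with $n$ large, and our assertion follows.

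If $\cO=\fo$, this shows that $\Gamma\cap\U^-$ acts locally finitely. In general put $t_0=\prod_{\alpha>0}\alpha^\vee(\varpi)^{-1}$. Conjugation by $t_0$ multiplies the coordinate of each negative root by a positive power of $\varpi$. Let $u_1,\dots,u_n\in\V$ be the support of a representative of $v$. Choose $s\in\T$ such that $s\U^-(\fo)s^{-1}$ contains all the $u_j$, and put $A=\Gamma\cap s\U^-(\fo)s^{-1}$. Let $t$ be a positive power of $t_0$ lying in $\Gamma$ and in every $u_j^{-1}\Gamma u_j$. Then $tAt^{-1}\subset A$ and $tu_jt^{-1}u_j^{-1}\in A$. Hence $t$ maps
$$(\widehat N/N)\cap\sum_jRA[u_j\one]$$
into itself. This module contains $v$. It is $R$-finite, since it is finitely generated over $RA$ and $A$ acts locally finitely. So the vectors $t^mv$, $m\geq0$, span an $R$-finite module.

The longest element of the Weyl group inverts $t_0$. Conjugating by a representative of it, we get the same conclusion for a negative power of $t_0$. It follows that $C=\Gamma\cap\langle t_0\rangle$ acts locally finitely. Now $\Gamma\cap\U^-(\cO)$ is contained in $C\,(\Gamma\cap\U^-(\fo))\,C$, and it has finite index in $\Gamma\cap\U^-$. So $\Gamma\cap\U^-$ acts locally finitely. By conjugation the same holds for every $\Gamma\cap g\U^-g^{-1}$, and Lemma \ref{bg} applies.
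\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $\mathcal S$ be the class of $R\Gamma$-modules all of whose submodules are of type $\FP$. By (f) it is closed under submodules, quotients and extensions. By Lemma \ref{fp}(1) it contains the $R$-finite modules. We prove that $\M\in\mathcal S$ by induction on $|I\setminus J|$. This is enough: $\widehat N/N$ is then finitely generated over $R\Gamma$, and so is $R$-finite by Proposition \ref{locfin}.

If $J=I$, then $\M$ is $R$-finite and there is nothing more to prove. Let $J\neq I$. Condition $(*)$ is inherited by the diagram $I\setminus\{i\}$ for $i\notin J$. By induction and Lemma \ref{fp}(2), for each $y\in Y_i$ all $\Gamma_y$-submodules of $\M_y$ are of type $\FP$. Since $\Gamma$ has finitely many orbits on $Y_i$, the module $N_{(i)}$ is a finite direct sum of modules $R\Gamma\otimes_{R\Gamma_y}\pr_yN$. Consequently each $N_{(i)}$, and in particular $\M$, is of type $\FP$. Moreover the tuples $(N_{(i)})_{i\notin J}$ satisfy the ascending chain condition as $N$ varies.

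Suppose that $\M/N\notin\mathcal S$ for some $N$, and choose such an $N$ whose tuple is maximal. If $\M/\widehat N$ were in $\mathcal S$, then $\widehat N$ would be finitely generated. Then $\widehat N/N$ would be $R$-finite by Proposition \ref{locfin}, and $\M/N$ would be in $\mathcal S$. So $\M/\widehat N\notin\mathcal S$. As $\widehat N$ has the same tuple as $N$, we may assume that $N=\widehat N$. Every $N'\supsetneq N$ now has a strictly larger tuple, so $\M/N'\in\mathcal S$.

If $N_{(i)}\neq N$ for all $i$, then $\M/N$ embeds in $\bigoplus_i\M/N_{(i)}\in\mathcal S$. If $N=N_{(i)}$ for some $i$, then $\M/N$ is of type $\FP$, and so is each nonzero submodule $N'/N$, being the kernel of $\M/N\to\M/N'$. In both cases $\M/N\in\mathcal S$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
If $(*)$ holds, apply Theorem \ref{main2} with $\theta=1$. Suppose it fails. Then $\cO$ is $\Z$ or the ring of integers of an imaginary quadratic field, and some $i\notin J$ has no neighbour in $J$. For $\bQ=\bP_{J\cup\{i\}}$ we have $\bQ/\bP=\mathbb{P}^1(K)$, and $\Gamma_\bQ$ acts on it through an arithmetic subgroup $\bar\Gamma$ of $\mathrm{PGL}_2(K)$.

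The stabilizer $\Delta$ of $\infty$ in $\bar\Gamma$ contains a discrete group of translations of $\C$ with finite index. So there is an open disc $D$ with rational centre which is disjoint from its images under $\Delta\setminus\{1\}$. Choose disjoint discs $D_1,D_2,\dots\subset D$ with rational centres. A sufficiently high power $g_k$ of a parabolic element of $\bar\Gamma$ fixing the centre of $D_k$ has the property that all its nontrivial powers map the complement of $D_k$ into $D_k$. By the ping-pong lemma, the group generated by $\Delta$ and the $g_k$ is the free product
$$\Lambda=\Delta*\langle g_1\rangle*\langle g_2\rangle*\cdots .$$
The graph with vertex set $\Lambda/\Delta$ and an edge from $\lambda\Delta$ to $\lambda g_k\Delta$ for each pair $(\lambda,k)$ is its Bass--Serre tree. The boundary map therefore embeds $\bigoplus_kR\Lambda$ in $R[\Lambda/\Delta]$. Inducing to $\bar\Gamma$, we get an infinite direct sum of nonzero $\Gamma_\bQ$-submodules of $R[\bQ/\bP]$. Inducing once more gives an infinite direct sum in $R\Gamma\otimes_{R\Gamma_\bQ}R[\bQ/\bP]\subset R[\G/\bP]$.
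\end{proof}

\begin{proof}[Proof of Corollary \ref{corSt}]
By Theorem \ref{main1}, it suffices to show that when $\cO^\times$ is finite, $\St_R$ meets every nonzero submodule of $R[\G/\B]$ nontrivially. Let $\xi\neq0$. After conjugating, we may assume that $\xi$ is supported in the open cell. Put $A=\Gamma\cap\U^-$. The ring $RA$ is a Noetherian domain, so in any $RA$-module the torsion elements form a submodule. For $u\in\U^-$, the point $u\bP_{\{i\}}$ is fixed by a nontrivial element of $A$. Hence the image of $\xi$ in $\bigoplus_iR[\G/\bP_{\{i\}}]$ is torsion, and $r\xi\in\St_R$ for some nonzero $r\in RA$. Since $A$ acts freely on the open cell, $r\xi\neq0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corJI}]
Condition $(*)$ holds. For a nonzero submodule $N$ of $\F[\Gamma/\Gamma_\bP]$ we have $\widehat N=\bigoplus_{x\in X}\pr_xN=\F[\Gamma/\Gamma_\bP]$, so Theorem \ref{main2} gives the result.
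\end{proof}

We finish with the three further consequences mentioned in the introduction. The first takes the place of the composition series found in \cite{D}.

\begin{Cor}
Assume $(*)$. Every subquotient of $\M$ has a finite filtration in which each factor embeds in a module $R\Gamma\otimes_{R\Gamma_\bQ}M$. Here $\bQ$ is a parabolic subgroup containing a conjugate of $\bP$, and $M$ is an $R$-finite $R\Gamma_\bQ$-module.
\end{Cor}

\begin{proof}
The property passes to submodules and extensions, so it suffices to treat $\M/N$. Its submodule $\widehat N/N$ is $R$-finite, which is the case $\bQ=\G$. The quotient $\M/\widehat N$ embeds in a finite direct sum of modules $R\Gamma\otimes_{R\Gamma_y}(\M_y/\pr_yN)$. We conclude by induction on $|I\setminus J|$, applied to the image of $\Gamma_y$ in the Levi quotient of $y$.
\end{proof}

\begin{Cor}
Let $\cO^\times$ be infinite and let $\theta:\B\to\F^\times$ be a character. Then $\F\Gamma\otimes_{\F\Gamma_\B}\theta$ is irreducible if and only if none of the rank one modules $\F\Gamma_{\bP_{\{i\}}}\otimes_{\F\Gamma_\B}\theta$, $i\in I$, has a nonzero finite-dimensional quotient.
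\end{Cor}

\begin{proof}
The rank one modules are infinite-dimensional. So such a quotient gives a proper nonzero submodule, which we can induce to $\Gamma$. For the converse we use induction on $|I|$, the case $I=\emptyset$ being trivial. Let $N$ be a nonzero submodule of $\F\Gamma\one$. Each $\pr_{\bQ_i}N$ is a nonzero submodule of $\F\Gamma_{\bQ_i}\one$, so it is the whole module by induction. Hence $\one\in\widehat N$, and $\F\Gamma\one/N$ is finite-dimensional. The hypothesis now forces $\one\in N$.
\end{proof}

\begin{Cor}
Let $n\geq3$, let $x_1,\dots,x_m$ $(m\geq1)$ be distinct points of $\mathbb{P}^{n-1}(\Q)$, and let $a_1,\dots,a_m\in\C^\times$. The functions $f:\mathbb{P}^{n-1}(\Q)\to\C$ satisfying
$$\sum_ja_jf(\gamma x_j)=0\quad\text{for all }\gamma\in\SL_n(\Z)$$
form a finite-dimensional space. There is $q\geq1$ such that each of them, viewed as a function of primitive vectors in $\Z^n$, is a polynomial on every congruence class modulo $q$.
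\end{Cor}

\begin{proof}
The solutions are the linear forms on $M=\C[\mathbb{P}^{n-1}(\Q)]/N$, where $N$ is generated by $\sum_ja_jx_j$. By Corollary \ref{corJI}, $M$ is finite-dimensional. Every finite-dimensional complex representation of $\SL_n(\Z)$, $n\ge3$, agrees on some principal congruence subgroup $\Gamma(q)$ with an algebraic representation $\rho$ of $\SL_n(\C)$; see \cite[\S16]{BMS} and \cite{St}. Let $e$ be a primitive vector, with class $v\in M$. The stabilizer of $e$ in $\Gamma(q)$ fixes $v$ and is Zariski dense in the stabilizer of $e$ in $\SL_n(\C)$. Thus $g\mapsto f(\rho(g)v)$ descends to a regular function on $\C^n\setminus\{0\}$, which is a polynomial. It agrees with $f$ on $\Gamma(q)e$, and this orbit is the set of primitive vectors congruent to $e$ modulo $q$.
\end{proof}

\end{document}
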